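\documentclass[a4paper,cleveref]{lipics-v2021}
\nolinenumbers
\hideLIPIcs
\newcommand{\Grow}{\operatorname{Grow}}
\newcommand{\First}{\operatorname{First}}

\title{Learning Hidden Hypergraphs via Budget Allocation}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}

\begin{document}
\maketitle

\begin{abstract}
\noindent
An $r$-uniform hypergraph with $n$ vertices and $m$ edges is hidden behind an oracle that reports whether a given vertex set contains an edge. Angluin and Chen [COLT~'04] asked whether $O(rm\log n)$ queries suffice to learn it. The best bound linear in $m$ has been their $O(2^{4r}m\cdot\mathrm{poly}(r,\log n))$ [JMLR~'06], and to our knowledge no bound polynomial in $r$, $m$ and $n$ was known.

We answer the question affirmatively, by a zero-error algorithm that makes $O(rm\log n)$ queries in expectation. A Monte Carlo variant runs in polynomial time and uses $O(r^2m\log^2n\log(mn))$ queries.

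We also determine how much adaptivity is needed. For every constant $r$ and known $m$, we learn the hypergraph with $O(m\log n)$ queries in $2\lceil\log r\rceil$ rounds, whereas $\log r$ rounds force $m^{1.4}$ queries. For graphs this gives \emph{two} rounds, improving on the $O(m^{4/3}\log n)$ queries of Abasi and Bshouty [ALT~'19].

Our starting point is the \emph{budget allocation sketch} that Bringmann, Fischer and Nakos recently designed for sparse matrix multiplication. We carry it over to edge-detecting queries, and we remove the exponential dependence on $r$ by an exchange identity for randomly growing sets.
\end{abstract}

\section{Introduction}\label{sec:intro}
Group testing asks for a few defective items in a large population, using tests that only reveal whether a pool contains one. In many applications a positive test is caused by a \emph{combination} of items instead. For example, a mixture of chemicals may react only if all ingredients of some reaction are present, and in genome sequencing a pool of primers responds only if it contains a matching pair~\cite{GK98,Torney99,ABKRS04}. The standard abstraction is the following problem.

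\begin{definition}[Learning a Hidden Hypergraph]
Let $V=[n]$, and let $E$ be an unknown family of $m$ subsets of $V$, called \emph{edges}, each of size $r$. A \emph{query} is a set $Q\subseteq V$. It is \emph{positive} if it contains an edge, and \emph{negative} otherwise. Given $n$ and $r$, determine $E$ with as few queries as possible.
\end{definition}

Equivalently, we want to learn a monotone DNF with terms of equal size from membership queries. The same task arises when listing all size-$r$ solutions of a problem using only a decision algorithm~\cite{BKK14,Meeks19}.

Each query yields one bit, so $m\log(\binom nr/m)$ queries are necessary. This is $\Omega(rm\log n)$ whenever $r\le n^{1-\Omega(1)}$ and $m\le\binom nr^{1-\Omega(1)}$. For graphs, Angluin and Chen~\cite{AC08} matched this bound, and they asked whether $O(rm\log n)$ queries suffice for all $r$. Finding \emph{one} edge takes $r\lceil\log n\rceil$ queries by binary search. The difficulty lies in finding further edges, because any query that contains a known edge is useless. Angluin and Chen later achieved $O(2^{4r}m\cdot\mathrm{poly}(r,\log n))$ queries~\cite{AC06}, leaving an exponential gap in $r$.

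\subparagraph*{Rounds of Adaptivity}
Experiments are slow but can be run in parallel. It is therefore desirable to ask the queries in few \emph{rounds}, where each round depends only on the answers from earlier rounds. Reducing the number of rounds is another question from~\cite{AC08}. For graphs with known $m$, Abasi and Bshouty~\cite{AB19} gave Monte Carlo algorithms with $O(m\log n)$ queries in three rounds and with $O(m^{4/3}\log n)$ queries in two rounds. They reached $O(m\log n)$ in two rounds only when $n$ is exponential in $m$. The hypergraph algorithm of~\cite{AC06} takes $O(\log^2m)$ rounds for constant $r$.

This leaves two questions. Is the counting bound achievable for every $r$? And how many rounds does a query-optimal algorithm need?

\subsection{Main Results: Queries and Rounds}\label{sec:results}
Our first theorem settles the first question.

\begin{theorem}[Optimal Query Complexity]\label{thm:optimal}
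There is a zero-error randomized algorithm that learns any $r$-uniform hypergraph with $m\ge1$ edges using $O(rm\log n)$ queries in expectation. The hidden constant is absolute, and $m$ need not be known.
\end{theorem}

One step of this algorithm searches through all $r$-sets, so its running time is $n^{O(r)}$. We can avoid this search at the cost of a factor $r$ and two logarithms.

\begin{theorem}[Polynomial Time]\label{thm:efficient}
For any $\delta\in(0,\frac12)$, an $r$-uniform hypergraph with $m\ge1$ edges can be learned with probability at least $1-\delta$ using $O(r^2m\log^2n\log(m/\delta))$ queries and $O(n)$ time per query. Again $m$ need not be known.
\end{theorem}

Meeks~\cite{Meeks19} reduced the listing of size-$r$ witnesses to the decision problem, with overhead $e^{r+o(r)}\mathrm{poly}(n)$ per witness. Answering the queries of \cref{thm:efficient} by a decision algorithm removes the exponential factor.

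\begin{corollary}
Suppose that all witnesses of a problem are $r$-subsets of $[n]$, and that we can decide in time $T$ whether a given set contains a witness. Then all $m\ge1$ witnesses can be listed with high probability in time $O((T+n)\,r^2m\log^2n\log(mn))$.
\end{corollary}

For the second question we regard $r$ as a constant. The answer is $\Theta(\log r)$ rounds, and exactly two rounds for graphs.

\begin{theorem}[Few Rounds]\label{thm:rounds}
Let $r\ge2$ be a constant. Given an upper bound $m\ge1$ on the number of edges, an $r$-uniform hypergraph can be learned with high probability using $O(m\log n)$ queries in $2\lceil\log r\rceil$ rounds.
\end{theorem}

\begin{theorem}[Round Lower Bound]\label{thm:lower}
Let $r\ge2$ be a constant. For infinitely many $m$ and all $n\ge2m$, any algorithm that learns $r$-uniform hypergraphs with at most $m$ edges in at most $\log r$ rounds, with success probability at least $\frac12$, needs more than $m^{1.4}$ queries.
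\end{theorem}

The three upper bounds come from different algorithms, and the constant in \cref{thm:rounds} is $r^{O(r^2)}$. We do not know whether a single algorithm can combine their guarantees.

\subsection{Related Work: Other Classes of Hypergraphs}
Uniformity is essential. If edges may have any size up to $r$, then $\Omega((2m/r)^{r/2})$ queries are necessary~\cite{AC08}; see also~\cite{ABM14}. For uniform hypergraphs, Chang, Fu and Shih~\cite{CFS18} use $rm\log n+2^{O(r)}m^{(r+1)/2}$ queries, which is optimal when $n$ is huge compared to $m$ and $r$. Balkanski, Hanguir and Wang~\cite{BHW22} looked for classes that avoid an exponential dependence on the edge size. They obtained polynomial bounds for hypermatchings and for near-uniform hypergraphs of bounded degree. Our results need no degree bound.

\subsection{Technical Overview}\label{sec:overview}
Write $V_p$ for a random set that includes each vertex independently with probability~$p$. To identify $E$, it suffices to \emph{cover} every $r$-set outside $E$ by a negative query.

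\subparagraph*{Warm-Up: Balanced Graphs}
Suppose that $r=2$ and all degrees are at most $\sqrt m$. Let $p=1/(8\sqrt m)$. A fixed non-edge lies in $V_p$ with probability $\Theta(1/m)$, and conditioned on this, $V_p$ is negative with constant probability. Hence one round of $O(m\log n)$ queries suffices.

A vertex of much larger degree breaks this argument, since nearly every query containing it is positive. It needs sparser queries, and enough of them.

\subparagraph*{Allocating Budgets}
Bringmann, Fischer and Nakos~\cite{BFN26} meet the same obstacle when recovering the $k$ large entries of a matrix product, whose columns can carry very different amounts of noise. They first estimate the noise of each column at all geometric sampling rates. Each column then receives the smallest budget at which its noise is tolerable. These budgets sum to $O(k)$, so a second phase can afford to recover every column with its own budget.

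We follow this plan. The \emph{noise} of a set $\chi$ at density $p$ is the probability that $\chi\cup V_p$ is positive. If $\chi$ tolerates only a density $p$ much lower than its subsets do, then the edges containing $\chi$ must be responsible. There are thus $\Omega(p^{-(r-|\chi|)})$ such edges. Up to a logarithm, this is also the number of queries $\chi\cup V_p$ needed to see all $r$-sets containing $\chi$. For constant $r$, the budgets therefore sum to $O(m)$.

Queries of this form, their threshold densities and this type of degree count already appear in~\cite{AC06}, where the budgets grow over many rounds as edges are discovered. What we take from~\cite{BFN26} is to obtain the budgets from a sketch, \emph{before} recovering the edges. We do not need their knapsack step, since $m$ determines the global noise level.

For graphs, one round estimates the noise of all vertices and a second round spends the budgets. For larger $r$ there are too many sets to sketch at all densities, so we let each set use its current budget to sketch its supersets. Every two rounds, this quadruples the exponent of the densities we can reach.

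\subparagraph*{Removing the Exponential Factor}
Each edge has $2^r$ subsets, so this allocation loses at least a factor $2^r$ in its analysis. For \cref{thm:optimal} we give budgets only to the $(r-1)$-sets, which index the \emph{columns} of the adjacency tensor. The budget of a column is its degree, so the total is exactly $rm$. As rounds are now free, we can release these budgets whenever we discover an edge, and we can find the tolerable density exactly: we add random vertices to the column and stop just before an edge appears.

Why should this cover a non-edge $f$ that is far from all edges? The new ingredient is to view the process backwards. If we add random vertices to $f$, we eventually complete some edge $e$. Since $|e\setminus f|=|f\setminus e|$, growing from the columns of $e$ is at least as likely to reach $f$ as growing from $f$ is to reach $e$. Summing over all edges, $f$ is covered at least once in expectation. A more careful count gains a factor equal to the distance from $f$ to $E$, which pays for the union bound over all $f$.

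\subsection{Outline}
\cref{sec:prelims} collects three simple tools. \cref{sec:sketch} develops the budget allocation sketch and proves \cref{thm:rounds}. \cref{sec:columns} proves \cref{thm:optimal,thm:efficient}, and \cref{sec:lower} proves \cref{thm:lower}.

\section{Preliminaries}\label{sec:prelims}
We assume that $n\ge2$, and $\log$ denotes the binary logarithm.

\subparagraph*{Hypergraph Notation}
We write $\chi-v$ for $\chi\setminus\{v\}$ and $\deg(\chi)$ for the number of edges containing $\chi$. We set $k(\chi)=r-|\chi|$. A \emph{non-edge} is an $r$-set outside $E$. The \emph{distance} of two $r$-sets is $d(e,f)=|e\setminus f|=|f\setminus e|$. The \emph{noise} of $\chi$ at density $p$ is
\[
q(\chi,p)=\Pr[\chi\cup V_p\text{ is positive}],
\]
which is nondecreasing in $p$.

\subparagraph*{Randomization}
\emph{High probability} means failure probability at most $n^{-a}$, for a constant $a$ of our choice. For running times we assume that random real numbers can be sampled and processed at unit cost.

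\subsection{Tools from Group Testing}
We order the $r$-sets by letting $e\prec f$ if $\sum_{v\in e}2^v<\sum_{v\in f}2^v$. For a positive set $Q$, let $\First(Q)$ be its smallest edge. The following binary search is standard; see, e.g.,~\cite{AC06,BKK14}.

\begin{lemma}[Edge Extraction]\label{lem:first}
Given a positive set $Q$, we can compute $\First(Q)$ with $r\lceil\log n\rceil$ queries.
\end{lemma}
\begin{proof}
Let $g_1>\dots>g_r$ be the vertices of $\First(Q)$, and suppose that we know $\chi=\{g_1,\dots,g_{j-1}\}$. The set $\chi\cup(Q\cap[i])$ is positive for $i\ge g_j$. For $i<g_j$, all its $r$-subsets precede $\First(Q)$, so it is negative. A binary search over $i$ thus finds $g_j$.
\end{proof}

The first part of the next lemma is the sprinkling argument of Bollob\'as and Thomason~\cite{BT87}.

\begin{lemma}[Noise Bounds]\label{lem:noise}
Let $|\chi|\le r$ and let $K\ge1$ be an integer.
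\begin{enumerate}
\item If $q(\chi,p)\le\frac12$, then $q(\chi,p/K)\le1/K$.
\item $q(\chi,p)\le\deg(\chi)\,p^{k(\chi)}+\sum_{v\in\chi}q(\chi-v,p)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The union of $K$ independent copies of $V_{p/K}$ has density at most $p$. If adding this union to $\chi$ gives a negative set, then so does adding any single copy. Hence $\frac12\le(1-q(\chi,p/K))^K\le\exp(-Kq(\chi,p/K))$, which gives the first part.

For the second part, an edge in $\chi\cup V_p$ either contains $\chi$ or lies in $(\chi-v)\cup V_p$ for some $v\in\chi$. Take a union bound.
\end{proof}

For constant $r$, a \emph{$(\psi,p,i)$-sketch} consists of $\lceil Cp^{-i}\log n\rceil$ independent queries $\psi\cup V_p$, where $C$ is a sufficiently large constant.

\begin{lemma}[Noise Estimation]\label{lem:estimate}
Let $0\le i\le r$. With high probability, a $(\psi,p,i)$-sketch yields estimates with $|\tilde q(\chi,p)-q(\chi,p)|\le\frac18$ for all $\chi\supseteq\psi$ with $|\chi\setminus\psi|=i$.
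\end{lemma}
\begin{proof}
Let $\tilde q(\chi,p)$ be the fraction of positive queries among those containing $\chi$. A query contains $\chi$ with probability $p^i$, and conditioned on this it is distributed as $\chi\cup V_p$. By Chernoff bounds, with probability $1-n^{-\Omega(C)}$ there are at least $\frac C2\log n$ such queries and the estimate is accurate. Take a union bound over the at most $n^r$ sets $\chi$.
\end{proof}

\section{Budget Allocation Sketch for Hypergraphs}\label{sec:sketch}
In this section we prove \cref{thm:rounds}. Throughout, $r\ge2$ is a constant and $m$ is the given bound on $|E|$; we may assume that $m\le n^r$. All densities are powers of two in $(0,1]$. Let $K$ be the power of two in $[16r,32r)$, and let $c=K^{-r-1}$.

We first describe the allocation as if all noise estimates were available, and then show how to obtain the ones it reads.

\subsection{The Allocation Rule}
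Suppose that we have a table of all values $\tilde q(\chi,p)$, each with error at most $\frac18$. We assign a density $p_\chi$ to every set of size less than $r$, in order of increasing size. Let $p_\emptyset$ be the largest power of two not exceeding $(2m)^{-1/r}$. For $1\le|\chi|\le r$, define the \emph{inherited density}
\[
\bar p_\chi=\frac1K\min_{v\in\chi}p_{\chi-v}.
\]
If $|\chi|<r$, the \emph{scan} of $\chi$ visits $p=\bar p_\chi,\bar p_\chi/2,\bar p_\chi/4,\dots$ and \emph{rejects} $p$ if $\tilde q(\chi,p)>\frac38$. It ends at the first density that is not rejected, and this density is $p_\chi$. We call $\chi$ a \emph{core} if $\chi=\emptyset$ or if its scan rejects at least once.

\begin{lemma}[Properties of the Allocation]\label{lem:alloc}
The following statements hold.
\begin{enumerate}
\item If the scan of $\chi$ rejects $p$, then $p^{-k(\chi)}\le6\deg(\chi)$.
\item Every non-edge $f$ satisfies $q(f,\bar p_f)\le\frac1{16}$.
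\item If $1\le|\chi|\le r$, then $\bar p_\chi\ge p_\psi/K^r$ for some core $\psi\subsetneq\chi$.
\item If $|\chi|<r$, then $p_\chi\ge c/m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every assigned density satisfies $q(\chi,p_\chi)\le\frac12$. For $\chi=\emptyset$ this is a union bound over the edges, and otherwise it holds because $p_\chi$ was not rejected. By \cref{lem:noise}, for all $p\le\bar p_\chi$ we therefore have
\begin{equation}\label{eq:noise}
q(\chi,p)\le\deg(\chi)\,p^{k(\chi)}+\frac rK\le\deg(\chi)\,p^{k(\chi)}+\frac1{16}.
\end{equation}
A rejected density has $q(\chi,p)>\frac14$, so $\deg(\chi)p^{k(\chi)}>\frac3{16}$. This proves Property~1, and shows that every scan terminates. Property~2 is~\eqref{eq:noise} with $\deg(f)=0$.

For Property~3, move from $\chi$ to the subset attaining the minimum in the definition of $\bar p_\chi$, and repeat until reaching a core $\psi$. Every non-core keeps its inherited density, so $\bar p_\chi=p_\psi/K^{|\chi\setminus\psi|}$.

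Finally, $p_\emptyset\ge1/(4m)$, and by Property~1 every other core has density at least $1/(12m)$. Property~4 now follows from Property~3.
\end{proof}

\subsection{Spending the Budgets}
The algorithm starts with an empty table. Before each round it executes the allocation rule as far as the table permits. We call $\emptyset$ \emph{settled}, and any other set becomes settled when its scan ends. A scan starts once all proper subsets are settled, and it pauses at the first missing entry.

The current \emph{budget} of a nonempty set $\psi$ is $t_\psi=p^{-k(\psi)}$, where $p$ is the smallest density it has rejected so far. If there is none, then $t_\psi=0$. We also set $t_\emptyset=p_\emptyset^{-r}$, so that $m\le t_\emptyset=O(m)$.

In each round, every set $\psi$ with $t_\psi>0$ asks
\begin{itemize}
\item a $(\psi,p,0)$-sketch for every density $p\ge c/m$, and
\item a $(\psi,p,i)$-sketch for every $i\in[k(\psi)]$ and every density $p\ge c\,t_\psi^{-1/i}$.
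\end{itemize}
We add the resulting estimates to the table, and never overwrite an entry. After $2\lceil\log r\rceil$ rounds we output all $r$-sets $f$ with $\tilde q(f,\bar p_f)>\frac38$.

There are polynomially many sketches, each with fresh randomness. By \cref{lem:estimate}, all estimates are accurate with high probability, and we assume this from now on. For the analysis, complete the final table by the true values $q(\chi,p)$. This defines all densities and cores, consistently with every partial execution of the rule.

\begin{lemma}[Total Budget]\label{lem:total}
Each round uses $O(m\log n)$ queries.
\end{lemma}
\begin{proof}
By \cref{lem:alloc}, $\sum_\psi t_\psi\le t_\emptyset+6\sum_\psi\deg(\psi)\le t_\emptyset+6\cdot2^rm=O(m)$. It remains to show that a set $\psi$ with positive budget asks $O(t_\psi\log n)$ queries. For each $i\ge1$, the sketch sizes form a geometric series with largest term $O(t_\psi\log n)$. For $i=0$ there are $O(\log(2m))$ sketches of size $O(\log n)$, and $t_\psi\ge1/p_\emptyset\ge m^{1/r}=\Omega(\log(2m))$.
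\end{proof}

\subsection{Bounding the Number of Rounds}
The next lemma shows that only cores can delay the allocation.

\begin{lemma}\label{lem:cores}
Let $1\le|\chi|\le r$, and suppose that all cores $\psi\subsetneq\chi$ are settled before some round. After that round, all proper subsets of $\chi$ are settled and the table contains $\tilde q(\chi,\bar p_\chi)$.
\end{lemma}
\begin{proof}
A settled core $\psi$ has $t_\psi\ge(2p_\psi)^{-k(\psi)}$ and $2p_\psi\le1$. For every $i\in[k(\psi)]$ we get $c\,t_\psi^{-1/i}\le2cp_\psi\le p_\psi/K^r$. By Property~3 of \cref{lem:alloc}, the round thus supplies $\tilde q(\chi',\bar p_{\chi'})$ for all nonempty $\chi'\subseteq\chi$. Each proper subset of $\chi$ is either a core, which is already settled, or its scan ends at this first entry. The claim follows by induction on the size of the subset.
\end{proof}

We measure progress by the quantities $\phi_s(k)=m^{-4^sk/r^2}$.

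\begin{lemma}[Progress]\label{lem:progress}
Let $1\le s\le\lceil\log r\rceil$ and $1\le|\chi|<r$. After round $2s-1$, the table contains $\tilde q(\chi,p)$ for every density $p$ in the scan of $\chi$ with $p\ge c\,\phi_s(k(\chi))$.
\end{lemma}
\begin{proof}
We begin with a sufficient condition for progress.

\begin{claim}\label{clm:reach}
Let $s\ge0$, $\psi\subseteq\chi$ and $k'=k(\psi)$. If $t_\psi\ge\phi_s(k')^{-k'}$ in some round, then this round supplies $\tilde q(\chi,p)$ for every $p\ge c\,\phi_{s+1}(k(\chi))$ in the scan of $\chi$.
\end{claim}
\begin{proof}
If $\psi=\chi$, then the sketches with $i=0$ cover the whole scan, by Property~4 of \cref{lem:alloc}. Otherwise let $k=k(\chi)$ and $i=k'-k\ge1$. As $k'^2=(k+i)^2\ge4ki$, we have
\[
t_\psi^{-1/i}\le m^{-4^sk'^2/(r^2i)}\le m^{-4^{s+1}k/r^2}=\phi_{s+1}(k).\qedhere
\]
\end{proof}

Since $t_\emptyset\ge m=\phi_0(r)^{-r}$, the claim proves the lemma for $s=1$. Now assume the lemma for some $s<\lceil\log r\rceil$. Passing to a subset increases $p_\psi$ and does not increase $\phi_s(k(\psi))$. Hence, after round $2s-1$, every set $\psi$ with $p_\psi\ge c\,\phi_s(k(\psi))$ is settled.

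Fix $\chi$. If all cores contained in $\chi$ are settled after round $2s-1$, then $\chi$ is settled after round $2s$ by \cref{lem:cores}. Its whole scan is then in the table.

Otherwise, let $\psi\subseteq\chi$ be an inclusion-minimal core that is not settled after round $2s-1$, and let $k'=k(\psi)$. Then $p_\psi<c\,\phi_s(k')$. By \cref{lem:cores}, after round $2s$ the scan of $\psi$ has started and has rejected $\bar p_\psi$. By the induction hypothesis, it has also read and rejected every density in $[c\,\phi_s(k'),\bar p_\psi]$. Whether or not this interval is empty, some rejected density is at most $2c\,\phi_s(k')\le\phi_s(k')$. Thus $t_\psi\ge\phi_s(k')^{-k'}$ in round $2s+1$, and \cref{clm:reach} completes the induction.
\end{proof}

\begin{proof}[Proof of \cref{thm:rounds}]
For $s=\lceil\log r\rceil$ and $k\ge1$ we have $\phi_s(k)\le1/m$. By \cref{lem:progress} and Property~4 of \cref{lem:alloc}, all sets of size less than $r$ are settled after round $2s-1$. By \cref{lem:cores}, after round $2s$ we know $\tilde q(f,\bar p_f)$ for every $r$-set $f$. This estimate is at least $\frac78$ for an edge, and at most $\frac3{16}$ for a non-edge by Property~2. Hence the output is correct. The query bound follows from \cref{lem:total}, and we enforce it in the unlikely event of an inaccurate estimate by aborting.
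\end{proof}

\section{Column Budgets}\label{sec:columns}
We now let $r$ be arbitrary and prove \cref{thm:optimal,thm:efficient}. In this section $m=|E|\ge1$.

\subsection{The Exchange Lemma}
Let $F$ be a family of $r$-sets. A set is \emph{$F$-free} if it contains no member of $F$. For an $F$-free set $\chi$ and $\chi\subseteq U\subseteq V$, we define a random set $\Grow_F(\chi,U)$ as follows. Each vertex of $U\setminus\chi$ receives an independent uniform \emph{arrival time} in $[0,1]$. Starting from $\chi$, we add the vertices in order of arrival, and we stop just before the first vertex $v$ that would complete a member of $F$. If there is no such vertex, the result is $U$.

We say that the process is \emph{blocked by $(e,v)$} for every $e\in F$ that $v$ would complete. There may be several such pairs.

The next lemma compares two of these processes. Like Lubell's proof of Sperner's theorem~\cite{Lubell66}, it exploits that a random chain treats sets of equal size alike.

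\begin{lemma}[Exchange Lemma]\label{lem:exchange}
Let $f\notin F$ be an $r$-set, let $e\in F$ and $v\in e\setminus f$, and write $d=d(e,f)$. Define
\[
I_{e,v}(p)=\Pr\big[(e\cup f\cup V_p)-v\text{ is $F$-free}\big],
\qquad
w_f(e,v)=\int_0^1p^{d-1}I_{e,v}(p)\,dp.
\]
\begin{enumerate}
\item For $a\in[0,1]$, the process $\Grow_F(f,V)$ is blocked by $(e,v)$ at a time in $[a,1]$ with probability $\int_a^1p^{d-1}I_{e,v}(p)\,dp$.
\item The set $\Grow_F(e-v,V-v)$ contains $f$ with probability $d\cdot w_f(e,v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first part, condition on $v$ arriving at time $p$. The process is blocked by $(e,v)$ exactly if the other $d-1$ vertices of $e\setminus f$ arrive before time $p$, and $f$ together with all vertices arriving before time $p$ is $F$-free. The first event has probability $p^{d-1}$. Conditioned on it, the set in the second event is distributed as $(e\cup f\cup V_p)-v$.

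For the second part, note that $f\setminus(e-v)=f\setminus e$ also has $d$ vertices. The time $p$ at which the last of them arrives has density $d\,p^{d-1}$. The result contains $f$ exactly if $e-v$ together with all vertices arriving up to and including time $p$ is $F$-free. Given $p$, this set is again distributed as $(e\cup f\cup V_p)-v$.
\end{proof}

For an edge $e$ and $v\in e$, we call a sample of $\Grow_E(e-v,V-v)$ a \emph{probe} of the column $e-v$. Taking one probe per pair $(e,v)$ gives each column a budget equal to its degree, and $rm$ probes in total. Since $\Grow_E(f,V)$ is always blocked by some pair, a non-edge $f$ has $\sum_{e,v}w_f(e,v)\ge1$. In expectation, at least $\min_{e\in E}d(e,f)$ of these probes therefore cover $f$.

\subsection{The Query-Optimal Algorithm}
Two obstacles remain. Probes are defined in terms of the unknown family $E$. Moreover, we can only probe the columns of edges we know, so we may run out of probes while edges are still missing.

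\begin{proof}[Proof of \cref{thm:optimal}]
We maintain the family $F\subseteq E$ of known edges.

\subparagraph*{Sampling with Unknown Edges}
Given a negative set $\chi$, we sample $\Grow_E(\chi,U)$ as follows. Draw fresh arrival times and query $Q=\Grow_F(\chi,U)$. If $Q$ is positive, then add $\First(Q)$ to $F$ and repeat with the \emph{same} arrival times. The added edge is new, because $Q$ was $F$-free. Once $Q$ is negative, either $Q=U$ or the next vertex completes an edge, so $Q=\Grow_E(\chi,U)$. This costs one negative query, plus $1+r\lceil\log n\rceil$ queries per new edge.

\subparagraph*{The Algorithm}
Let $L=\lceil6\ln n\rceil$. Query $V$ and initialize $F=\{\First(V)\}$. Then repeatedly perform the first applicable step:
\begin{enumerate}
\item If some $e\in F$ is unprocessed, then \emph{process} it: for every $v\in e$, sample $L$ independent probes $\Grow_E(e-v,V-v)$.
\item If some $r$-set $f\notin F$ lies in no negative query so far, then query $f$. If it is positive, add it to $F$. Otherwise, \emph{audit} $f$ by sampling $\Grow_E(f,V)$.
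\item Return $F$.
\end{enumerate}
Step~2 considers each $r$-set at most once, so the algorithm terminates. At that point every $r$-set outside $F$ lies in a negative query. The output is thus always correct.

\subparagraph*{Counting the Audits}
We claim that the expected number of audits is at most $3m$. Let $w_f(e,v)$ be the weights from \cref{lem:exchange} for the \emph{true} family $E$, so that they do not depend on the execution. Call an audit of $f$ \emph{early} if, when it starts,
\[
\sum_{e\in F}\sum_{v\in e\setminus f}w_f(e,v)<\frac12,
\]
and \emph{late} otherwise.

Consider an early audit, and condition on the past. By the first part of \cref{lem:exchange}, with probability more than $\frac12$ the process $\Grow_E(f,V)$ is not blocked by any pair $(e,v)$ with $e\in F$. In that case $\Grow_F(f,V)$ is positive and the audit discovers a new edge. This can happen at most $m$ times, so the expected number of early audits is at most $2m$.

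For the late audits, fix a non-edge $f$ and let $d_f=\min_{e\in E}d(e,f)$. Let $\pi_j$ be the probability, conditioned on the past, that the $j$-th probe of Step~1 contains $f$. Define
\[
Z_j=\exp(\pi_1+\dots+\pi_j)\cdot\mathbf 1[\text{none of the first $j$ probes contains $f$}].
\]
As $\exp(\pi)(1-\pi)\le1$, this is a nonnegative supermartingale with $Z_0=1$.

Suppose that a late audit of $f$ occurs after exactly $j$ probes. None of these probes contains $f$, because each of them was a negative query. Moreover, all edges in $F$ have been processed. By the second part of \cref{lem:exchange},
\[
\pi_1+\dots+\pi_j=L\sum_{e\in F}\sum_{v\in e\setminus f}d(e,f)\,w_f(e,v)\ge\frac{Ld_f}2.
\]
Hence $Z_j\ge n^{3d_f}$. By the maximal inequality for nonnegative supermartingales, the probability that this ever happens is at most $n^{-3d_f}$. At most $m\binom rd\binom{n-r}d\le mn^{2d}$ non-edges have $d_f=d$. The expected number of late audits is therefore at most $m\sum_{d\ge1}n^{-d}\le m$, proving the claim.

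\subparagraph*{Counting the Queries}
Each edge costs at most $1+r\lceil\log n\rceil$ queries when it is discovered. Beyond that, each of the $rmL$ probes costs one query and each audit costs two. The expected total is at most
\[
rm\big(\lceil\log n\rceil+\lceil6\ln n\rceil\big)+7m=O(rm\log n).\qedhere
\]
\end{proof}

\subsection{A Polynomial-Time Algorithm}
The expensive step above is the search for an uncovered $r$-set. To avoid it, we arrange that every edge is discovered from a \emph{smaller} edge, in the spirit of reverse search~\cite{AF96}.

\begin{proof}[Proof of \cref{thm:efficient}]
Let $\ell=\ln(2n)$. A \emph{trial} from an edge $e$ picks $v\in e$ uniformly at random, and picks $p\in[\frac1{2n},1]$ with probability density $1/(p\ell)$. It queries $Q=(e\cup V_p)-v$, and returns $\First(Q)$ if $Q$ is positive. A trial takes $O(r\log n)$ queries.

Fix an edge $f\ne\First(V)$, and apply \cref{lem:exchange} to the nonempty family $F=\{e\in E:e\prec f\}$. A trial returns $f$ exactly if $Q$ contains $f$ and is $F$-free. Therefore
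\begin{align*}
\sum_{e\prec f}\Pr[\text{a trial from $e$ returns $f$}]
&=\frac1{r\ell}\sum_{e\prec f}\sum_{v\in e\setminus f}\int_{1/(2n)}^1p^{d(e,f)-1}I_{e,v}(p)\,dp\\
&\ge\frac1{r\ell}\Pr\big[\Grow_F(f,V)\text{ is blocked at a time}\ge\tfrac1{2n}\big]\\
&\ge\frac1{2r\ell}.
\end{align*}
The last step holds because the process is always blocked, and with probability at least $\frac12$ no vertex arrives before time $\frac1{2n}$.

The algorithm makes one \emph{run} for each guess $M=1,2,4,\dots$. A run starts from $\First(V)$ and performs $\lceil2r\ell\ln(2M^2/\delta)\rceil$ independent trials from every edge it discovers. As soon as it knows more than $M$ edges, we abandon it and double $M$. The first run that finishes provides the output.

To analyze a run, imagine that the trials of all edges are drawn in advance. A fixed edge $f\ne\First(V)$ is returned by no trial from a smaller edge with probability at most $\delta/(2M^2)$. So, except with probability $\delta/(2M)$, each of the $\min\{m,M+1\}$ smallest edges other than $\First(V)$ is returned by such a trial. By induction along $\prec$, a run that finishes has then discovered all these edges. As it knows at most $M$ edges, it has discovered $E$. Summing over $M$ bounds the failure probability by $\delta$.

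A run with $M\ge m$ is never abandoned, so all guesses satisfy $M<2m$. The run with guess $M$ takes $O(r^2M\log^2n\log(2M/\delta))$ queries, and summing over the guesses gives the claimed bound. Constructing the queries and storing the edges in a trie takes time $O(n)$ per query.
\end{proof}

\section{Lower Bound on the Number of Rounds}\label{sec:lower}
The hard instance is a chain of nested cores, each of which hides the next. We use the familiar method of revealing one layer per round~\cite{KUW88,BHW22}.

\begin{proof}[Proof of \cref{thm:lower}]
Let $L=\lfloor\log r\rfloor$. Set $k_s=2^{L-s}$ for $0\le s\le L$, and $k_{L+1}=0$. Let $M$ be a sufficiently large $2^L$-th power, and let $m=2rM$.

Choose pairwise disjoint sets $X_0,\dots,X_{L+1},W_1,\dots,W_L\subseteq V$ uniformly at random, with
\[
|X_0|=r-k_0,\qquad|X_s|=k_{s-1}-k_s\quad(s\ge1),\qquad|W_s|=M^{1/k_s}.
\]
They occupy at most $r+LM\le n/2$ vertices. The set $\psi_s=X_0\cup\dots\cup X_s$ has size $r-k_s$. For $s\in[L]$, the edges of \emph{level $s$} are all sets $\psi_s\cup Y$, where $Y$ is a $k_s$-subset of $W_s$. Level $L+1$ consists of the single edge $\psi_{L+1}$. In total there are at most $LM+1\le m$ edges.

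By averaging, it suffices to show that a deterministic algorithm with $L$ rounds and at most $m^{1.4}$ queries succeeds on this distribution with probability $o(1)$. We may assume that it respects these limits for every sequence of answers. Consider an \emph{idealized} execution, in which round $s$ is answered using only the edges of levels at most $s$. Its queries in round $s$ depend only on the sets $X_j,W_j$ with $j<s$. Its output depends only on those with $j\le L$. Given the latter, the vertex in $X_{L+1}$ is uniform among at least $n/2$ candidates, so the output is correct with probability at most $2/n$.

The real execution agrees with the idealized one unless some idealized query $Q$ in some round $s$ contains an edge of level greater than $s$, but none of level $s$. This requires that
\begin{equation}\label{eq:bad}
X_s\cup X_{s+1}\subseteq Q\qquad\text{and}\qquad|Q\cap W_s|<k_s.
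\end{equation}
Condition on the sets with index less than $s$. This fixes $Q$ and the set $U$ of unused vertices. Each of $X_s\cup X_{s+1}$ and $W_s$ is a uniformly random subset of $U$ of its size. Let $\rho=|Q\cap U|/|U|$. We distinguish two cases.

If $\rho|W_s|\le16\ln M$, then we use that $|X_s\cup X_{s+1}|=k_{s-1}-k_{s+1}\ge\frac32k_s$. The first event in~\eqref{eq:bad} has probability at most
\[
\rho^{3k_s/2}\le(16\ln M)^{3k_s/2}\,M^{-3/2}.
\]
Otherwise, $|Q\cap W_s|$ is hypergeometric with mean greater than $16\ln M\ge2k_s$. By the Chernoff bound, the second event in~\eqref{eq:bad} has probability at most $\exp(-\rho|W_s|/8)\le M^{-2}$.

By a union bound over the $m^{1.4}=O(M^{1.4})$ queries, the two executions differ with probability $o(1)$. The success probability is therefore $o(1)$, as claimed.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AB19} H.~Abasi and N.~H. Bshouty. On learning graphs with edge-detecting queries. In \emph{ALT}, 2019.
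\bibitem{ABM14} H.~Abasi, N.~H. Bshouty, and H.~Mazzawi. On exact learning monotone DNF from membership queries. In \emph{ALT}, 2014.
\bibitem{ABKRS04} N.~Alon, R.~Beigel, S.~Kasif, S.~Rudich, and B.~Sudakov. Learning a hidden matching. \emph{SIAM J. Comput.}, 33(2), 2004.
\bibitem{AC06} D.~Angluin and J.~Chen. Learning a hidden hypergraph. \emph{J. Mach. Learn. Res.}, 7, 2006.
\bibitem{AC08} D.~Angluin and J.~Chen. Learning a hidden graph using $O(\log n)$ queries per edge. In \emph{COLT}, 2004. Journal version in \emph{J. Comput. Syst. Sci.}, 74(4), 2008.
\bibitem{AF96} D.~Avis and K.~Fukuda. Reverse search for enumeration. \emph{Discrete Appl. Math.}, 65, 1996.
\bibitem{BHW22} E.~Balkanski, O.~Hanguir, and S.~Wang. Learning low degree hypergraphs. In \emph{COLT}, 2022.
\bibitem{BKK14} A.~Bj\"orklund, P.~Kaski, and {\L}.~Kowalik. Fast witness extraction using a decision oracle. In \emph{ESA}, 2014.
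\bibitem{BT87} B.~Bollob\'as and A.~Thomason. Threshold functions. \emph{Combinatorica}, 7(1), 1987.
\bibitem{BFN26} K.~Bringmann, N.~Fischer, and V.~Nakos. Robustifying sparse matrix multiplication. arXiv:2607.01427, 2026.
\bibitem{CFS18} H.~Chang, H.-L. Fu, and C.-H. Shih. Learning a hidden uniform hypergraph. \emph{Optim. Lett.}, 12, 2018.
\bibitem{GK98} V.~Grebinski and G.~Kucherov. Reconstructing a Hamiltonian cycle by querying the graph: Application to DNA physical mapping. \emph{Discrete Appl. Math.}, 88, 1998.
\bibitem{KUW88} R.~M. Karp, E.~Upfal, and A.~Wigderson. The complexity of parallel search. \emph{J. Comput. Syst. Sci.}, 36(2), 1988.
\bibitem{Lubell66} D.~Lubell. A short proof of Sperner's lemma. \emph{J. Combin. Theory}, 1(2), 1966.
\bibitem{Meeks19} K.~Meeks. Randomised enumeration of small witnesses using a decision oracle. \emph{Algorithmica}, 81(2), 2019.
\bibitem{Torney99} D.~C. Torney. Sets pooling designs. \emph{Ann. Comb.}, 3, 1999.
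\end{thebibliography}

\end{document}
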